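\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sO}{\mathscr O}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sN}{\mathscr N}
\newcommand{\sV}{\mathscr V}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title{A Short Proof of the Non-Abelian Lefschetz Hyperplane Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
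Suppose $D$ is an ample divisor, with arbitrary singularities, in a smooth
projective variety $X$. When does a map from $D$ to a smooth Deligne--Mumford
stack extend to $X$? Litt gave a criterion in terms of Frobenius amplitude.
We give a short proof of his theorem. The main point is that a Kodaira-type
vanishing theorem holds on $D$ itself, so that the map can be deformed
directly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many Lefschetz theorems say that maps from an ample divisor $D\subset X$ to a
suitable target $Y$ extend uniquely to $X$. The main theorem of Litt's paper
\cite{Li} is a general result of this kind. It applies, for instance, to
classifying stacks of finite groups and to moduli stacks of curves.

The main difficulty in \cite{Li} is that $D$ may be singular or non-reduced,
so that the usual vanishing theorems do not apply to the groups which obstruct
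deforming a map off $D$. We show that these groups vanish nonetheless. We also
give a short algebraization argument which treats schemes and stacks together.
No result of \cite{Li} is used.

\subsection{Statements}

Throughout, $X$ is a smooth projective variety of dimension $n\geq 3$ over a
field $k$, the subscheme $D\subset X$ is an ample effective Cartier divisor,
and $\sN=\sO_D(D)$. We consider the condition
\begin{equation}\tag{$*$}
\text{$\operatorname{char}k=0$, or $k$ is perfect of characteristic $p>0$ and
$X$ lifts to $W_2(k)$.}
\end{equation}

\begin{defn}[Arapura \cite{Ar1}]
Let $\sE$ be a vector bundle on $D$. In characteristic $p$, write $\sE^{(q)}$
for its pullback by the $q$-power Frobenius, where $q=p^e$. The
\emph{f-amplitude} $\phi(\sE)$ is the smallest $i_0\geq 0$ with the following
property: for each coherent $\sF$, the groups $H^i(D,\sF\otimes\sE^{(q)})$ with
$i>i_0$ vanish once $q$ is large. In characteristic zero, one takes the maximum
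of $\phi$ over the closed fibers of a model of $(D,\sE)$ of finite type over
$\mathbb Z$, and then the minimum over all models.
\end{defn}

\begin{thm}\label{main}
Assume $(*)$. Let $Y$ be a smooth Deligne--Mumford stack over $k$, let
$f:D\to Y$ be a morphism, and put $\sE=f^*\Omega^1_Y\otimes\sN$.
\begin{enumerate}
\item[(i)] If $\phi(\sE)<\dim D$, then $f$ has at most one extension to $X$.
\item[(ii)] If $\phi(\sE)<\dim D-1$, then $f$ extends to $X$, provided that
either
\begin{enumerate}
\item[(a)] $\dim f(D)<\dim D$, or
\item[(b)] $Y$ is proper and $Y_{\bar k}$ contains no rational curves.
\end{enumerate}
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.10]{Li}, which has three alternatives in place of
(a) and (b). The first is $\dim Y<\dim D$. The second is
$\dim f(D)\leq\dim D-2$, with quasi-projective coarse space. Each of these
implies (a). The third asks that $Y$ be proper and that all geometric fibers of
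an arithmetic model be free of rational curves, and this implies (b). We do not
need the assumption $p>n$ made in the proofs in \cite{Li}.

The key ingredient is the following vanishing theorem. In it, $\sE$ need not
extend to $X$, and neither $D$ nor $\sE$ need lift to $W_2(k)$.

\begin{thm}\label{vanishing}
Assume $(*)$, and let $\sE$ be any vector bundle on $D$. Then
$$H^l(D,\sE^\vee\otimes\sN^{-s})=0\qquad
\text{for all $s\geq 0$ and $l<\dim D-\phi(\sE)$,}$$
where in characteristic $p$ we also require $l<p$.
\end{thm}

\subsection{Strategy of proof}

As in \cite{SGA2} and \cite{Li}, we pass from $D$ to its thickenings $rD$, then
to an open neighborhood $U$ of $D$, and then to $X$.

\subsubsection{Algebraization}
The divisors in $|mD|$ near $mD$ form a proper family, so formal GAGA extends a
map on the thickenings of $D$ to this family. Descent then gives a map on $U$
(Section \ref{sec:alg}).

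\subsubsection{Extension}
If the map on $U$ does not extend, purity gives an exceptional divisor in its
graph. Either of (a) and (b) rules this out (Section \ref{sec:ext}).

\subsubsection{Deformation theory}
This is the main simplification. In \cite{Li} one reduces the whole problem
modulo $p$, composes $f$ with a high power of Frobenius, and extends the
composite to all of $X$. One then removes the Frobenii one at a time, using a
second amplitude estimate on $X$, and finally returns to characteristic zero.

Theorem \ref{vanishing} replaces all of these steps, since it shows that $f$
itself is unobstructed. To prove it, we regard a bundle on $D$ as a torsion
sheaf on the smooth variety $X$, and apply the Deligne--Illusie decomposition
of $X$ to that sheaf. This is done in Section \ref{sec:van}, which ends with
the proof of Theorem \ref{main}.

\subsection{Remarks}

\subsubsection{Conventions}\label{conventions}
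Deligne--Mumford stacks are separated and of finite type over $k$.
Quasi-compactness is harmless, since $X$ is quasi-compact. Separatedness is
implicit in \cite[\S5]{Li}, and (i) fails without it: let $X$ be an Abelian
variety, and obtain $Y$ by doubling a point outside $D$.

An extension of $f$ is a map $h:X\to Y$ with an isomorphism $h|_D\simeq f$, and
uniqueness means uniqueness up to unique isomorphism. We write $M$ for the
coarse space of $Y$ \cite{KM}. A map to $Y$ is non-constant if its composite to
$M$ is.

A rational curve in $Y$ is a non-constant map from a curve birational to
$\bP^1$. For proper schemes it does not matter whether that curve is required
to be complete, but for stacks it does. The proof of \cite[Lemma 5.4]{Li}
applies the hypothesis to curves in an \'etale chart, so we allow incomplete
curves in Sections \ref{sec:alg}--\ref{sec:van}. Section \ref{sec:P1} is a
supplement showing that it is enough to exclude maps from $\bP^1$ itself. Thus
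Theorem \ref{main} holds under either reading.

\subsubsection{Past work}
The extension problem goes back to Sommese \cite{So}. We know of no proof of
Litt's theorem other than his own. For smooth $D$, the direct deformation
argument is already in \cite[\S4]{Li}. So is the observation that the Frobenius
of $D$ extends to a map $pD\to D$; Litt credits Bhatt with suggesting such
methods.

Lemma \ref{DI} is Raynaud's argument from \cite{DI}, which Arapura \cite{Ar1}
developed for coherent sheaves. What we add is its use for a sheaf supported on
$D$. Arapura \cite{Ar2} also proves vanishing on singular varieties, but for the
Du Bois complex, whereas deformation theory needs the structure sheaf.

Lemma \ref{lef} is a form of Grothendieck's Lefschetz condition, and for
quasi-projective $Y$ Proposition \ref{alg} follows from \cite[XII]{SGA2}.
Lemma \ref{graph} is a variant of the purity lemma of Abramovich and Vistoli
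\cite{AV}. Section \ref{sec:P1} imitates the rescaling method of Zalcman
\cite{Za} and Brody \cite{Br}. For rational maps to tame stacks, see also
\cite{Je}.

\section{Algebraization of formal maps}\label{sec:alg}

In this section $k$ is any field and $Y$ is any Deligne--Mumford stack. We use
three standard facts.
\begin{enumerate}
\item[(F1)] For $g_1,g_2\in Y(S)$, the scheme $\Isom(g_1,g_2)$ is finite and
unramified over $S$. Hence if $S$ is normal and integral, an isomorphism at the
generic point extends uniquely to $S$. If $S$ is connected, two isomorphisms
which agree at one point are equal.
\item[(F2)] Maps to $Y$ satisfy fpqc descent \cite[Corollaire 10.7]{LMB}.
\item[(F3)] (Formal GAGA.) If $W$ is proper over a complete Noetherian local
$k$-algebra $(A,\fm)$, then $Y(W)\to\varprojlim_l Y(W/\fm^l)$ is an equivalence
\cite[Example 2.2 and Corollary 2.8]{AHR}.
\end{enumerate}

\subsection{Comparison}

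For an $X$-scheme $W$, put $W_r=W\times_X rD$, and let $\sO_W(r)$ be the
pullback of $\sO_X(rD)$. We study the completion functor
$$c_W:Y(W)\longrightarrow\varprojlim_r Y(W_r).$$
In the next two lemmas, $A$ is a $k$-algebra and $W\subset X_A$ is a closed
subscheme, flat over $X$. Consider the conditions
\begin{equation}\tag{$V_j$}
H^i(W,\sO_W(-r))=0\quad\text{for $i\leq j$ and $r\gg0$.}
\end{equation}
They are preserved by flat base change in $A$. By Serre duality and Serre
vanishing, $X$ satisfies $(V_2)$, and therefore so does $X_A$.

\begin{lem}\label{lef}
Under $(V_0)$ the functor $c_W$ is faithful. Under $(V_1)$ it is fully
faithful.
\end{lem}

\begin{proof}
We claim that for every quasi-coherent $\sF$, the map
$$\Hom(\sF,\sO_W)\longrightarrow\varprojlim_r\Hom(\sF,\sO_{W_r})$$
is injective under $(V_0)$ and bijective under $(V_1)$. For $\sF=\sO_W(-a)$
this follows from the exact sequence
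$0\to\sO_W(a-r)\to\sO_W(a)\to\sO_{W_r}(a)\to0$. Since $\sO_W(1)$ is ample,
every $\sF$ is the cokernel of a map between direct sums of such sheaves. Both
sides turn sums into products and cokernels into kernels, so the claim follows.

Now write $\Isom(g_1,g_2)=\Spec_W\sF$. Isomorphisms $g_1\to g_2$ are algebra
maps $\sF\to\sO_W$. A linear map is an algebra map if its completion is, by the
injectivity for $\sF\otimes\sF$ and $\sO_W$. So the claim gives the lemma.
\end{proof}

Over a local base, formal GAGA improves each conclusion by one step.

\begin{lem}\label{local}
Suppose that $(A,\fm)$ is Noetherian local and that the closed fiber of $W$ is
supported over $D$. Under $(V_0)$ the functor $c_W$ is fully faithful. Under
$(V_1)$ it is an equivalence.
\end{lem}

\begin{proof}
Let $W'$, $W''$, $W'''$ be the base changes of $W$ to $\widehat A$,
$\widehat A\otimes_A\widehat A$ and
$\widehat A\otimes_A\widehat A\otimes_A\widehat A$. Lemma \ref{lef} applies to
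all of them. For fixed $l$ and large $r$ we have $W'_r/\fm^l=W'/\fm^l$. Hence,
by (F3),
$$\varprojlim_r Y(W'_r)=\varprojlim_l\varprojlim_r Y(W'_r/\fm^l)
=\varprojlim_l Y(W'/\fm^l)=Y(W').$$
That is, $c_{W'}$ is an equivalence.

Assume $(V_0)$, and let $\beta:c_W(g_1)\to c_W(g_2)$ be an isomorphism. Its
pullback to $W'$ is the completion of an isomorphism $\beta'$. The two pullbacks
of $\beta'$ to $W''$ have the same completion, so they agree. Thus $\beta'$
descends to $W$. The completion of the result is $\beta$, as one checks on the
covers $W'_r\to W_r$.

Assume $(V_1)$, and let $\xi\in\varprojlim Y(W_r)$. Its pullback $\xi'$ to $W'$
is the completion of some $g'\in Y(W')$. Since $c_{W''}$ is fully faithful, the
canonical descent datum on $\xi'$ comes from an isomorphism between the two
pullbacks of $g'$ to $W''$. This isomorphism satisfies the cocycle condition,
since $c_{W'''}$ is faithful. By (F2), $g'$ descends to some $g\in Y(W)$, and
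$c_{W'}(g')\simeq\xi'$ descends to $c_W(g)\simeq\xi$.
\end{proof}

\subsection{Existence}

Choose $m\geq1$ such that $\sO_X(mD)$ is generated by sections $s_1,\dots,s_d$,
and let $s_0$ be the section defining $mD$. Put
\begin{equation}\label{family}
Z=\{s_0=t_1s_1+\dots+t_ds_d\}\subset X\times\bA^d.
\end{equation}
The fiber of $Z$ over $0\in\bA^d$ is $mD$. The projection $Z\to X$ is a
Zariski-locally trivial $\bA^{d-1}$-bundle, because one can solve for $t_i$
wherever $s_i\neq0$.

\begin{prop}\label{alg}
Let $f_r:rD\to Y$, $r\geq1$, be a compatible system of maps. Then $f_1$ extends
to an open neighborhood $U$ of $D$ in $X$.
\end{prop}

\begin{proof}
Let $W^1$ and $W^2$ be the base changes of $Z\to\bA^d$ and
$Z\times_XZ\to\bA^{2d}$ to the local rings at the origin. Then $W^j$ is flat
over $X$, has closed fiber $mD$, and is cut out by a regular sequence of $j$
sections of $\sO(mD)$. The Koszul complex and condition $(V_2)$ for $X_A$ show
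that $W^j$ satisfies $(V_{2-j})$.

By Lemma \ref{local} for $W^1$, the pullback of $(f_r)$ is the completion of a
map $g:W^1\to Y$. Let $p_1,p_2:W^2\to W^1$ be the projections. The completions
of $p_1^*g$ and $p_2^*g$ are both identified with the pullback of $(f_r)$. By
Lemma \ref{local} for $W^2$, this identification comes from an isomorphism
$\theta:p_1^*g\to p_2^*g$. Note that $\theta$ is the identity on
$D\times\{(0,0)\}$.

Spread $g$ out to $V=Z|_T$, where $T\subset\bA^d$ is an open neighborhood of
$0$. The schemes $V\times_XV$ and $V\times_XV\times_XV$ are open in affine-space
bundles over $X$, so they are smooth and integral. By (F1), $\theta$ extends to
$V\times_XV$. The cocycle condition holds along $D\times\{(0,0,0)\}$, and hence
everywhere, again by (F1). So $g$ descends along the smooth map $V\to X$ to its
open image $U$. Restricting to $D\times\{0\}\subset V$ shows that $U$ contains
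$D$ and that the descended map extends $f_1$.
\end{proof}

\section{Extending across finitely many points}\label{sec:ext}

In this section $k$ is perfect and $Y$ is any Deligne--Mumford stack. We prove
the following.

\begin{prop}\label{ext}
Let $U\subset X$ be an open set containing $D$, and let $h:U\to Y$ be a map.
Suppose that {\rm(a)} $\dim h(D)<\dim D$, or {\rm(b)} $Y$ is proper and
$Y_{\bar k}$ contains no rational curves. Then $h$ extends to $X$.
\end{prop}

The set $X\setminus U$ is finite, since $D$ is ample. By (F1), an extension of
$h$ is unique up to unique isomorphism. So by Galois descent we may assume that
$k=\bar k$, working on each connected component of $X$.

\subsection{The graph}

Suppose that $Y$ is proper. The graph $U\to U\times Y$ is finite. Let $\Gamma$
be the normalization of $X\times Y$ in $U$. It is a normal integral
Deligne--Mumford stack, finite over $X\times Y$. The map $\Gamma\to X$ is proper
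and is an isomorphism over $U$.

We use purity of the ramification locus \cite[Tag 0EA4]{St}: a morphism from a
normal variety to a smooth variety which is \'etale in codimension one is
\'etale.

\begin{lem}\label{graph}
If $h$ does not extend across $x\in X\setminus U$, then $\Gamma$ contains a
prime divisor lying over $x$. Its image in $M$ has dimension $n-1$.
\end{lem}

\begin{proof}
We work over a neighborhood of $x$. If there is no such divisor, then
$\Gamma\to X$ is \'etale, by purity applied to \'etale charts. Its diagonal is
then finite \'etale, and is an isomorphism over the dense preimage of $U$, so it
is an isomorphism. Thus $\Gamma\to X$ is a proper open immersion, hence an
isomorphism, and $h$ extends. The last assertion holds because
$\Gamma\to X\times M$ has finite fibers.
\end{proof}

\subsection{Maps with small image}

\begin{proof}[Proof of Proposition \ref{ext} in case {\rm(a)}]
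Take $Z$ as in \eqref{family}. Since $Z\to\bA^d$ is proper, there is an open
neighborhood $T$ of $0$ with $V=Z|_T\subset U\times T$. The map $V\to M\times T$
induced by $h$ is proper, so its image $V'$ is closed and irreducible. The fiber
of $V'$ over $0$ is the image of $D$. Therefore
$$\dim V'\leq d+\dim h(D)<d+n-1=\dim V.$$
So every closed fiber of $V\to V'$ is a positive-dimensional closed subscheme of
$X$, and hence meets $D$. It follows that $h$ sends the image of $V$ into the
closed set $h(D)$. That image is dense in $U$, so $h(U)=h(D)$.

We may thus replace $Y$ by the reduced closed substack $h(D)$, which is proper
of dimension less than $n-1$. Lemma \ref{graph} now shows that $h$ extends.
\end{proof}

\subsection{Targets without rational curves}

\begin{proof}[Proof of Proposition \ref{ext} in case {\rm(b)}]
Suppose that $h$ does not extend. By Chow's lemma, there is a normal variety
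$\widetilde X$, proper and birational over $X$, on which the map to $M$ is
regular. By Lemma \ref{graph}, some exceptional divisor of $\widetilde X\to X$
maps generically finitely to $M$. Abhyankar's theorem \cite[VI.1.2]{Ko} says
that an exceptional divisor over a smooth variety is ruled. So $M$ has a
non-constant $k(t)$-point $\xi$. This finishes the proof if $Y=M$.

In general, let $K$ be the perfect closure of $k(t)$. The point $\xi$ lifts to
an object $y\in Y(\bar K)$, unique up to isomorphism. The pairs
$(\sigma,\ \sigma^*y\simeq y)$ form a profinite extension of
$\operatorname{Gal}(\bar K/K)$ by $\operatorname{Aut}(y)$. By Tsen's theorem
this Galois group has cohomological dimension at most one, so the extension
splits \cite[I.5.9 and II.3.3]{Se}. A splitting descends $y$ to $K$, and hence
to some $k(t^{1/q})$. Spreading out gives a rational curve in $Y$, a
contradiction.
\end{proof}

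\section{Vanishing on the divisor and deformation theory}\label{sec:van}

We now prove Theorem \ref{vanishing} and deduce Theorem \ref{main}.

\subsection{Cohomological preliminaries}

In this subsection $k$ is perfect of characteristic $p$, and $X$ lifts to
$W_2(k)$. Let $F$ be the absolute Frobenius of $X$. The theorem of Deligne and
Illusie \cite[Th\'eor\`eme 2.1]{DI}, which has no restriction on $\dim X$, gives
an isomorphism
\begin{equation}\label{decomp}
\tau_{<p}F_*\Omega^\bullet_X\simeq\bigoplus_{i<p}\Omega^i_X[-i]
\end{equation}
in the derived category of $\sO_X$-modules. For a coherent sheaf $\sG$ on $X$,
put
$$\mathrm{Hdg}^l(\sG)=\bigoplus_{i+j=l}H^j(X,\Omega^i_X\otimes\sG).$$

\begin{lem}\label{DI}
If $l<p$ and $\mathrm{Hdg}^l(F^*\sG)=0$, then $\mathrm{Hdg}^l(\sG)=0$.
\end{lem}

\begin{proof}
The terms of $K=F_*\Omega_X^\bullet$ are locally free. So are its cohomology
sheaves, by the Cartier isomorphism. Hence $K$ is locally split, so tensoring it
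with $\sG$ commutes with truncation and computes the derived tensor product. As
$l<p$, \eqref{decomp} gives
$$\mathbb H^l(X,K\otimes\sG)\simeq\mathrm{Hdg}^l(\sG).$$
On the other hand, $K^i\otimes\sG=F_*(\Omega^i_X\otimes F^*\sG)$, because $F$ is
affine. So the hypothesis says that $H^j(X,K^i\otimes\sG)=0$ whenever $i+j=l$.
Therefore $\mathbb H^l(X,K\otimes\sG)=0$.
\end{proof}

\begin{lem}\label{asymptotic}
Let $\sE$ and $\sV$ be vector bundles on $D$. For all sufficiently large
$q=p^e$,
$$H^j\bigl(D,\sV\otimes(\sE^{(q)})^\vee\otimes\sN^{-s}\bigr)=0\qquad
\text{for all $s\geq0$ and $j<\dim D-\phi(\sE)$.}$$
\end{lem}

\begin{proof}
Since $D$ is Gorenstein, this group is dual to
$$H^{\dim D-j}\bigl(D,\omega_D\otimes\sV^\vee\otimes\sN^{s}\otimes\sE^{(q)}\bigr).$$
For fixed $s$ it therefore vanishes when $q$ is large, by the definition of
$\phi$. Choose $m,d\geq 1$ such that $\sN^m$ is generated by $d$ sections, and
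take $q$ large enough for all $0\leq s<dm$. For $s\geq dm$, the Koszul complex
of these sections gives an exact sequence
$$0\to\sN^{-s}\to(\sN^{-(s-m)})^{\oplus d}\to\cdots\to\sN^{-(s-dm)}\to0.$$
If all terms of a right resolution of a sheaf have no cohomology below a given
degree, the same is true of the sheaf. So the lemma follows by induction on $s$.
\end{proof}

\subsection{The vanishing theorem}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Suppose first that $k$ has characteristic $p$. Regard
$\sG=\sE^\vee\otimes\sN^{-s}$ as a coherent sheaf on $X$, and let $q=p^e$. The
preimage of $D$ under $F^e$ is $qD$. So $F^{e*}\sG$ is a vector bundle on $qD$,
whose restriction to $D$ is $(\sE^{(q)})^\vee\otimes\sN^{-qs}$. Filtering it by
the powers of the ideal of $D$, we get the graded pieces
$$(\sE^{(q)})^\vee\otimes\sN^{-qs-a},\qquad 0\leq a<q.$$
Lemma \ref{asymptotic}, applied to the bundles $\sV=\Omega^i_X|_D$, shows that
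$\mathrm{Hdg}^l(F^{e*}\sG)=0$ for large $e$. Applying Lemma \ref{DI} $e$ times
gives $\mathrm{Hdg}^l(\sG)=0$. The group $H^l(D,\sG)$ is a summand of this one.
(We have not used that $X$ is connected.)

Now let $k$ have characteristic zero. Choose a model of $(D,\sE)$ which computes
$\phi(\sE)$, over a finitely generated subring $R\subset k$. Enlarge $R$ so that
it is smooth over $\mathbb Z[1/n!]$, and so that $D\subset X$ spreads out to a
relatively ample flat divisor in a smooth projective $R$-scheme. This does not
increase the amplitude on closed fibers: by the projection formula, $\phi$ does
not increase under finite extension of the ground field.

Let $\kappa$ be the residue field of a closed point of $\Spec R$. By smoothness,
$R\to\kappa$ lifts to $W_2(\kappa)$, and hence so does $X_\kappa$. The first
case gives the vanishing on $D_\kappa$, and semicontinuity gives it on $D$.
\end{proof}

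\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For $r\geq1$, the ideal of $rD$ in $(r+1)D$ is $\sN^{-r}$. Since $Y$ is smooth
and Deligne--Mumford, the extensions to $(r+1)D$ of a given extension $rD\to Y$
of $f$ have no non-trivial automorphisms. On the \'etale site of $D$ they form a
torsor under
$$\mathscr T_r=f^*T_Y\otimes\sN^{-r}=\sE^\vee\otimes\sN^{-(r-1)}.$$
We use Theorem \ref{vanishing} only for $l=0,1$, so the condition $l<p$ is
automatic.

(i) Here $H^0(D,\mathscr T_r)=0$ for all $r$. Let $h_1,h_2$ be extensions of $f$
to $X$. By induction, the given isomorphism $h_1|_D\simeq h_2|_D$ extends
uniquely to each $rD$. By Lemma \ref{lef} with $W=X$, it extends uniquely to
$X$.

(ii) Here also $H^1(D,\mathscr T_r)=0$ for all $r$, so $f$ extends to a
compatible system of maps $rD\to Y$. By Proposition \ref{alg} it extends to an
open neighborhood of $D$, and by Proposition \ref{ext} it extends to $X$.
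\end{proof}

\begin{rem}
The extension to the thickenings $rD$ uses neither (a) nor (b). This proves
\cite[Theorem 4.23]{Li}, whose proof is omitted there.
\end{rem}

\section{Supplement: complete rational curves in Deligne--Mumford stacks}
\label{sec:P1}

This section shows that in (b) it suffices to exclude non-constant maps
$\bP^1\to Y_{\bar k}$. It adds nothing when $Y$ is a scheme or an algebraic
space. We keep the notation of Section \ref{sec:ext}, with $k=\bar k$ and $Y$
proper.

\begin{prop}\label{P1}
If $h:U\to Y$ does not extend across $x\in X\setminus U$, there is a
non-constant map $\bP^1\to Y$.
\end{prop}

The idea is to rescale a translation of $X$ just enough for it to be regular on
$\Gamma$, and then to follow an orbit over $x$. Write
$\Delta=\Spf k[[\epsilon]]$.

\subsection{Completing an orbit}

\begin{lem}\label{complete}
Let $u:\bP^1\to M$ and $\lambda:C\to\bP^1$ be non-constant, where $C$ is a
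smooth projective curve. If the map $u(\lambda+\epsilon):C\times\Delta\to M$
lifts to $Y$, there is a non-constant map $\bP^1\to Y$.
\end{lem}

\begin{proof}
Restricting to the slices $\{c\}\times\Delta$ shows that $u$ lifts to $Y$ on the
formal neighborhood of each point of $\bA^1$. At a pole of $\lambda$, with local
parameter $w$, write $\lambda=Q(1/w)-\delta(w)$, where $Q$ is a non-constant
polynomial and $\delta\in wk[[w]]$. Setting $\epsilon=\delta(w)$ shows that
$u\circ Q$ lifts formally at $\infty$. So $u\circ Q$ lifts formally at every
point of $\bP^1$.

Let $\mathscr C$ be the normalization of the reduced pullback of $Y\to M$ along
$u\circ Q$. It is a smooth proper stacky curve. Its coarse space is purely
inseparable over $\bP^1$, so $\mathscr C$ has one point over each point of
$\bP^1$. The formal lifts give formal sections through all these points. Hence
$\mathscr C\to\bP^1$ is \'etale, and so is a gerbe, with some finite group $G$.

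Its band is constant, since $\bP^1$ is simply connected. Gerbes with this band
form a torsor under $H^2(\bP^1,Z(G))$ \cite[IV.3.3.3]{Gi}, with base point
$\bP^1\times BG$. A self-map of $\bP^1$ acts on this group by its degree. So
$\mathscr C$ acquires a section after pullback by a self-map of degree $|G|$.
\end{proof}

\subsection{Rescaling}

Replace $X$ by an affine neighborhood of $x$ in $U\cup\{x\}$, with \'etale
coordinates $a,b,\dots$ vanishing at $x$. Let
$\psi\mapsto\sum_j(\partial_j\psi)\epsilon^j$ be the Taylor expansion for
$b\mapsto b+\epsilon$, with the other coordinates fixed. Each $\partial_j$ acts
on all schemes \'etale over $X$. It is therefore a rational differential
operator on $\Gamma$, with poles of finite order along the prime divisors $E_i$
over $x$ and no other poles. Such divisors exist by Lemma \ref{graph}.

Let $v_i$ be the valuation along $E_i$, scaled so that $v_i(a)=1$. Let
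$\nu_i(j)$ be the order of the pole of $\partial_j$, that is, the maximum of
$-v_i(\partial_j\psi)$ over \'etale-local functions $\psi$ regular along $E_i$.
Put
$$z_i=\sup_{j\geq1}\nu_i(j)/j,\qquad z=\max_i z_i.$$
We have $z_i>0$, since for large $j$ the function $b^j/a$ is regular along $E_i$
and $\partial_j(b^j/a)=1/a$.

By a \emph{cover} we mean a normal variety $\Gamma'$ with a finite surjection to
$\Gamma$. Covers exist \cite[Th\'eor\`eme 16.6]{LMB}, and can be enlarged to
extract roots of given functions.

\begin{lem}\label{attained}
We have $z=\nu_i(j)/j$ for some $i$ and $j$.
\end{lem}

\begin{proof}
Choose a closed point $P_i\in E_i$ lying on no other component of $\{a=0\}$, and
a curve in $\Gamma$ through $P_i$ not contained in $\{a=0\}$. Choose a non-zero
function $g$ on $X$ vanishing on the images of all these curves. For rational
$\eta>0$ put
$$\mu_j=\max_i\bigl(\nu_i(j)/j-\eta v_i(g)\bigr),\qquad\text{so that}\qquad
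\sup_j\mu_j=\max_i\bigl(z_i-\eta v_i(g)\bigr).$$
Fix $\eta$ so small that the last maximum is positive and is achieved only by
indices with $z_i=z$. It suffices to show that $(\mu_j)$ attains its supremum.

Suppose not. Then $\mu_j>\max(0,\mu_1,\dots,\mu_{j-1})$ for infinitely many $j$.
Keep infinitely many of these for which the maximum defining $\mu_j$ is achieved
by one and the same index $i$. The numbers $j\mu_j$ have bounded denominators.
So on a single cover $\Gamma'$, containing suitable roots of $a$ and $g$, we can
form all the operators
$$\theta_j=a^{j\mu_j}g^{j\eta}\,\partial_j.$$
By the definition of $\mu_j$, and because $\mu_j>0$, the operator $\theta_j$ has
no pole along any divisor. By normality it sends regular functions on $\Gamma$
to regular functions on $\Gamma'$, \'etale locally.

Fix a prime divisor $E'\subset\Gamma'$ over $E_i$ and a point $P'\in E'$ over
$P_i$. The Leibniz rule gives
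$$\theta_j(\psi\chi)-\psi\,\theta_j\chi-\chi\,\theta_j\psi
=a^{j\mu_j}g^{j\eta}\sum_{0<l<j}\partial_l\psi\;\partial_{j-l}\chi.$$
Along $E'$, the $l$-th term has valuation at least
$j\mu_j-l\mu_l-(j-l)\mu_{j-l}>0$. So $\theta_j$ induces a derivation with values
in $\sO_{E'}$, that is, an element
$$\bar\theta_j\in\Hom(\Omega^1_\Gamma|_{E'},\sO_{E'}).$$
It is non-zero, by the choice of $i$.

Now $\theta_j=y^j\cdot a^{\nu_i(j)}\partial_j$, where
$y=(g/a^{v_i(g)})^\eta$. By the choice of $P_i$, both $y$ and
$a^{\nu_i(j)}\partial_j$ are regular near $P'$. By the choice of $g$, we have
$y(P')=0$. So $\bar\theta_j$ takes values in $\fm_{P'}^j$. But $E'$ is proper
and integral, so this $\Hom$ space is finite-dimensional, and by Krull's
intersection theorem its non-zero elements vanish to bounded order at $P'$. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
By Lemma \ref{attained}, $z$ is rational, say with denominator $e$. Put
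$X'=X[a^{1/e}]$ and $\rho=a^z$. Then $X'$ is a variety with \'etale coordinates
$a^{1/e},b,\dots$. Choose a cover $\Gamma'$ containing $a^{1/e}$, so that
$\Gamma'\to X'$ is proper and surjective. By the definition of $z$ and
normality, the homomorphism
$\psi\mapsto\sum_j\rho^j(\partial_j\psi)\epsilon^j$ has regular coefficients. It
is compatible with \'etale localization, so it defines a map
$$\Phi:\Gamma'\times\Delta\to\Gamma$$
lifting $b\mapsto b+\rho\epsilon$. By Lemma \ref{attained}, there is a closed
point $P\in\Gamma'$ over $x$ for which the arc $\Phi(P,\cdot)$ is non-constant.
This arc lies over $x$, since $\rho(P)=0$. As $\Gamma\to X\times M$ has finite
fibers, its image in $M$ is non-constant.

Choose an arc $\alpha:\Spec k[[t]]\to\Gamma'$ centered at $P$ with
$\alpha^*a\neq0$. Project it to $X'$ and add $\lambda\,\alpha^*\rho$ to the
coordinate $b$, where $\lambda$ is a variable. By \'etaleness this defines
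$$\alpha_\lambda:\Spec k[\lambda][[t]]\to X'.$$
Where $t\neq0$ we may compose $\alpha_\lambda$ with $h$. Since $M$ is proper,
the resulting map to $M$ extends over the discrete valuation ring
$R_0=k[\lambda][[t]]_{(t)}$. Its value on the residue field $k(\lambda)$ defines
$u:\bP^1\to M$. Over $k[[t,\lambda]]$, the maps $\Phi(\alpha,\lambda)$ and
$\alpha_\lambda$ have the same composite to $X$. So the germ of $u$ at $0$ is
the image of $\Phi(P,\cdot)$, and $u$ is non-constant.

Since $\Gamma'\to X'$ is proper and surjective, $\alpha_\lambda$ lifts to
$\beta:\Spec R\to\Gamma'$, where $R$ is a discrete valuation ring dominating
$R_0$ with finite residue field extension. Write this extension as
$k(C)/k(\lambda)$, with $C$ a smooth projective curve. The closed point of
$\beta$ lies over $x$, so it gives a map $C\to\Gamma'$.

We have $\beta^*\rho=\alpha^*\rho$, so $\Phi(\beta,\epsilon)$ and
$\alpha_{\lambda+\epsilon}$ have the same composite to $X$. The induced maps to
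$M$ agree where $t\neq0$, and hence everywhere, as $M$ is separated. Reducing
modulo the maximal ideal of $R$, we find that
$$C\times\Delta\xrightarrow{\ \Phi\ }\Gamma\longrightarrow Y$$
lifts $u(\lambda+\epsilon)$ over the generic point of $C$, and therefore over
all of $C$. Lemma \ref{complete} finishes the proof.
\end{proof}

\begin{thebibliography}{SGA2}

\bibitem[AV]{AV} D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of
stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice
theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

\bibitem[Ar1]{Ar1} D.~Arapura, \emph{Frobenius amplitude and strong vanishing
theorems for vector bundles}, with appendices by D.~S.~Keeler, Duke Math. J.
\textbf{121} (2004), 231--267.

\bibitem[Ar2]{Ar2} D.~Arapura, \emph{Frobenius amplitude, ultraproducts, and
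vanishing on singular spaces}, arXiv:0806.1033.

\bibitem[Br]{Br} R.~Brody, \emph{Compact manifolds and hyperbolicity}, Trans.
Amer. Math. Soc. \textbf{235} (1978), 213--219.

\bibitem[DI]{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et
d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987),
247--270.

\bibitem[Gi]{Gi} J.~Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland,
1968.

\bibitem[Je]{Je} M.~J.~Jeon, \emph{Resolution of indeterminacy of rational maps
to proper tame stacks}, arXiv:2506.14969.

\bibitem[KM]{KM} S.~Keel and S.~Mori, \emph{Quotients by groupoids}, Ann. of
Math. \textbf{145} (1997), 193--213.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

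\bibitem[LMB]{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques},
Springer, 2000.

\bibitem[Li]{Li} D.~Litt, \emph{Non-Abelian Lefschetz hyperplane theorems},
J. Algebraic Geom. \textbf{27} (2018), 593--646. Numbering refers to
arXiv:1601.07914.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[So]{So} A.~J.~Sommese, \emph{On manifolds that cannot be ample
divisors}, Math. Ann. \textbf{221} (1976), 55--72.

\bibitem[St]{St} \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem[Za]{Za} L.~Zalcman, \emph{A heuristic principle in complex function
theory}, Amer. Math. Monthly \textbf{82} (1975), 813--817.

\end{thebibliography}

\end{document}
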